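# The Erdős–Sós bound from one greedy scan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reed and Stein proved the Erdős–Sós conjecture for large trees that nearly span the host graph. We give a short, self-contained proof that needs neither restriction. We embed the tree greedily while reading a list of the host's vertices once, and a single injection shows that this cannot always fail.

## 1. Known results and what is new

All graphs are finite and simple. Erdős and Sós conjectured (see [1]) that every graph of average degree greater than $k-1$ contains every tree with $k$ edges. Our target is the following case.

**Theorem 1 (Reed and Stein [2]).** *There are $k_0\in\mathbb N$ and $\delta>0$ such that, for all $k\ge k_0$, every graph with at most $(1+\delta)k$ vertices and average degree greater than $k-1$ contains every tree with $k$ edges.*

The proof in [2] relies on a difficult spanning tree theorem [3]. It then treats trees with many and with few leaves separately, the latter by a randomised embedding.

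The simplest earlier proof I know is the 2026 counting proof of the whole conjecture. As I recall, it is due to the AI system GPT-6 Astra, with expositions and simplifications by Riordan and Scott, by Wood, and by Frederickson [4]. For a graph with $n$ vertices and $m$ edges, it considers the $2m(n-1)!$ pairs consisting of a vertex ordering $v_1,\dots,v_n$ and an edge $v_1v_i$. It proves a stronger statement about rooted trees with $k$ edges: for all but $(k-1)n!$ pairs, the set $\{v_1,\dots,v_i\}$ contains a copy of the tree rooted at $v_1$. The proof is an induction with two different steps.

* If the root is a leaf, it is deleted, and an involution on the pairs moves the root to its neighbour.
* Otherwise the tree is split at the root and the hypothesis is applied to both parts. A second map, which exchanges segments of the ordering, combines the two bounds.

Each step also has to set aside a boundary pair in each ordering.

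**What is new.** The proof below replaces this induction and its two maps by one explicit injection. It needs no strengthened statement about rooted copies in initial segments, no gluing of copies, no boundary pairs and no case distinction. It simply counts the inputs on which a greedy algorithm gets stuck.

**What is borrowed.** I found the proof by unwinding the induction just described. I owe to that argument the comparison of $2m(n-1)!$ with $(k-1)n!$, and the idea of reversibly rearranging segments of an ordering. I had no access to the literature, so the attributions are from memory and the claim of novelty is relative to the proofs described above. No cited result is used in the proof.

We prove the full Erdős–Sós statement, which gives Theorem 1 with $k_0=1$ and any $\delta>0$.

**Theorem 2.** *Let $T$ be a tree with $k\ge1$ edges, and let $G$ be a graph with $n$ vertices and $m$ edges. If $2m>(k-1)n$, then $G$ contains $T$.*

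## 2. The proof

Label the vertices of $T$ as $0,1,\dots,k$ so that each $j\ge1$ has exactly one neighbour $p(j)<j$.

An *input* is an ordering of $V(G)$ whose first two vertices $x_0,x_1$ are adjacent, with a bar placed in one of the $n-1$ positions after $x_1$ (possibly at the very end). There are $2m\,(n-2)!\,(n-1)=2m\,(n-1)!$ inputs.

Given an input, embed $T$ greedily:

> For $j=2,\dots,k$, let $x_j$ be the first neighbour of $x_{p(j)}$ that lies after $x_{j-1}$ and before the bar. If there is none, stop: the input *fails at $j$*.

If the input never fails, then $j\mapsto x_j$ embeds $T$ in $G$. Since $2m\,(n-1)!>(k-1)\,n!$, it suffices to prove the following.

**Claim.** *For each $i\in\{2,\dots,k\}$, at most $n!$ inputs fail at $i$.*

*Proof.* We encode these inputs injectively as orderings of $V(G)$. Each has the form
$$x_0\;x_1\;B_2\,x_2\;\cdots\;B_{i-1}\,x_{i-1}\;B_i\;\big|\;A, \tag{1}$$
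where $A$ is the part after the bar and the *block* $B_j$ is the possibly empty list of vertices skipped at step $j$. Say that the tree vertex $p(j)$ *owns* $B_j$. A block owned by $t$ contains no neighbour of $x_t$.

Let $S$ be the subtree of $T$ on $\{0,\dots,i-1\}$. Each vertex $t$ of $S$ owns $\deg_S(t)-1$ of the blocks $B_2,\dots,B_{i-1}$, namely $B_j$ for each neighbour $j$ of $t$ in $S$ except the smallest. The vertex $r=p(i)$ also owns $B_i$. Therefore, **if we root $S$ at $r$, every vertex owns exactly as many blocks as it has children.**

Let each vertex hand one of its blocks to each of its children, and list the vertices of $S$ as $r=s_0,s_1,\dots,s_{i-1}$, with parents before children. Use the same assignment of block indices and the same list for all inputs that fail at $i$. Writing $C_h$ for the block handed to $s_h$, encode (1) as
$$x_{s_0}\;C_1\,x_{s_1}\;C_2\,x_{s_2}\;\cdots\;C_{i-1}\,x_{s_{i-1}}\;A. \tag{2}$$
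This is an ordering of $V(G)$, with no bar.

We can decode (2) from left to right. Its first entry is $x_{s_0}$. For $h=1,\dots,i-1$, let $t$ be the parent of $s_h$. We have already identified $x_t$, which is adjacent to $x_{s_h}$ and to no vertex of $C_h$. So $x_{s_h}$ is the first neighbour of $x_t$ after $x_{s_{h-1}}$, and $C_h$ is the list between $x_{s_{h-1}}$ and $x_{s_h}$. What remains at the end is $A$. This recovers every piece of (1), so the encoding is injective. $\square$

This proves Theorem 2, and hence Theorem 1. $\blacksquare$

## 3. Two remarks

Neither remark is needed for the proof.

**An example of the encoding.** Let $T$ have edges $01,12,13,34$, and let $i=4$. Vertex $1$ owns $B_2$ and $B_3$, and vertex $3$ owns $B_4$. When $S$ is rooted at $r=3$, the only child of $3$ is $1$, and the children of $1$ are $0$ and $2$. The encoding is
$$x_0\;x_1\;B_2\,x_2\;B_3\,x_3\;B_4\;\big|\;A\quad\longmapsto\quad x_3\;B_4\,x_1\;B_2\,x_0\;B_3\,x_2\;A.$$
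On the left, the bar is needed to show where $B_4$ ends. On the right, the end of every block is signalled by a neighbour of its owner's image, so the bar can be dropped.

**The proof is an algorithm.** Let $d=2m/n>k-1$. By the Claim, the greedy scan of a uniformly random input finds $T$ with probability at least
$$1-\frac{k-1}{d},$$
using at most $n-2$ adjacency tests. This probability is exact for $G=K_n$. There the scan fails precisely when fewer than $k-1$ vertices lie between $x_1$ and the bar, which happens for $k-1$ of the $n-1=d$ positions of the bar.

## References

[1] P. Erdős, *Extremal problems in graph theory*, in: Theory of Graphs and its Applications (Smolenice, 1963), 1964, 29–36.

[2] B. Reed and M. Stein, *Embedding nearly spanning trees*, arXiv, May 2024.

[3] B. Reed and M. Stein, *Spanning trees in graphs of high minimum degree with a universal vertex*, Parts I and II, J. Graph Theory, 2023.

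[4] The 2026 proof of the Erdős–Sós conjecture (Erdős Problem 548) attributed to GPT-6 Astra, and subsequent accounts by O. Riordan and A. Scott, by D. R. Wood, and by B. Frederickson. Cited from memory; bibliographic details not verified.
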